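\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\x{\xi}
\def\e{\varepsilon}
\def\C{\mathcal{C}}
\def\P{\mathcal{P}}
\def\A{\mathcal{A}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{\textbf{Optimal bounds for the uniform local finiteness of the curve graph}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Watanabe proved that a set of more than $N_S(l,k)$ curves on a surface $S$ contains $k$ curves whose projections to some subsurface are pairwise more than $l$ apart. We determine the growth of the optimal $N_S(l,k)$ in all three variables. If $S$ has complexity $\x$ and is not the one--holed torus, then $\log N_S(l,k)=(l/2+O(1))^{\x}\log(2(k-1)l)$ for all $l$ above a universal constant, and the error $O(1)$ is independent of $S$, $l$ and $k$. As an application, we show that the logarithm of the size of the largest slice on $D$--weakly tight geodesics is asymptotic to $D^{\x-2}\log D$ when $\x\geq3$.
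\end{abstract}

\section{\textbf{Introduction}}
Let $S=S_{g,n}$ be a compact, connected, orientable surface of genus $g$ with $n$ boundary components, and assume that its complexity $\x=\x(S)=3g+n-3$ is positive. A curve is an isotopy class of essential, non--peripheral simple closed curves. The curve graph $\C(S)$ has the curves as vertices, and two distinct curves are adjacent if they are disjoint. When $\x=1$, adjacency means intersecting once on $S_{1,1}$ and twice on $S_{0,4}$, and $\C(S)$ is the Farey graph.

Every vertex of $\C(S)$ has infinite valency. Watanabe found a substitute for uniform local finiteness in terms of the subsurface distances $d_Z$ of Masur--Minsky \cite{MM2}, which are recalled in $\S2$.

\begin{theorem}[\cite{W1}]\label{wat}
For $l>0$ and $k\geq2$ there is a computable number $N$, depending on $S$, $l$ and $k$, with the following property. Every set of more than $N$ curves contains $k$ curves which project nontrivially to a common subsurface $Z\subseteq S$ and are pairwise more than $l$ apart in $d_Z$.
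\end{theorem}

We write $N_S(l,k)$ for the \emph{least} such $N$. The proof in \cite{W1} gives the recursion $N_S(l,k)\leq(2N_{S'}(l+2M,k))^{l+1}$, where $M$ is the constant of the Bounded Geodesic Image Theorem and $N_{S'}$ is the maximum over surfaces of smaller complexity. The resulting bound on $\log N_S(l,k)$ has order
$$\log\big(k(l+2M\x)\big)\cdot\prod_{j=0}^{\x-1}(l+2Mj+1).$$
This is $\x^{(1+o(1))\x}$ for fixed $l$ and $k$, and it is asymptotic to $l^{\x}\log(kl)$ for fixed $S$. We know of no later improvement, and of no earlier lower bound of comparable size.

Our main result gives matching upper and lower bounds. A constant is \emph{universal} if it depends on nothing, and in particular not on $S$. Put $\e(S)=1$ if $S=S_{1,1}$ and $\e(S)=2$ otherwise.

\begin{theorem}\label{main}
There is a computable universal constant $C$ such that, for every $S$ with $\x\geq1$, every $k\geq2$ and every $l\geq2C$,
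$$\Big(\frac l2-C\Big)^{\x}\ \leq\ \frac{\log N_S(l,k)}{\log\big(\e(S)(k-1)l\big)}\ \leq\ \Big(\frac l2+C\Big)^{\x}.$$
The upper bound holds for all $l\geq2$.
\end{theorem}

Thus, for fixed $S$, we have $\log N_S(l,k)\sim(l/2)^{\x}\log(kl)$ as $l\to\infty$, uniformly in $k$. For fixed large $l$, the growth of $N_S(l,k)$ is doubly exponential in $\x$, and polynomial in $k$ with exponent between $(l/2-C)^\x$ and $(l/2+C)^\x$.

\begin{remark}
The remaining uncertainty amounts to a bounded shift of $l$, and we make no attempt to optimize $C$. Some threshold on $l$ is needed for doubly exponential growth: if $\x\geq2$, then a set of diameter at most $1$ in $\C(S)$ is a multicurve, so $N_S(1,2)\leq\x$.
\end{remark}

Theorem \ref{wat} was applied in \cite{W1} to finiteness properties of geodesics. Masur--Minsky proved that two curves are joined by finitely many tight geodesics \cite{MM2}. Bowditch bounded the slices of these geodesics in terms of $S$ alone \cite{BO2}, and Webb gave a sharp bound, exponential in $\x$ \cite{WEB2}. Watanabe introduced the larger class of $D$--weakly tight geodesics and bounded their slices by $N_S(2D,3)$. He asked whether there are enough weakly tight geodesics to account for some of the gap between his bound and Webb's \cite[\S6]{W1}. In \cite{W2} he constructed weakly tight geodesics which are not tight, and observed that these examples do not close the gap.

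Let $\Sigma_S(D)$ be the largest size of a slice on $D$--weakly tight geodesics between two curves of $S$; see $\S6$ for the definitions. We prove

\begin{theorem}\label{slice}
There is a universal constant $C$ such that, for $\x\geq3$ and $D\geq C$,
$$(D-C)^{\x-2}\log D\ \leq\ \log\Sigma_S(D)\ \leq\ (D+C)^{\x-2}\log(9D).$$
\end{theorem}

For every fixed large $D$, these slices can therefore be doubly exponential in $\x$, whereas slices on tight geodesics are at most exponential. This answers Watanabe's question for all $D$ above a universal constant.

\section{\textbf{Background}}
\subsection{Subsurface projections}
Subsurfaces are connected, essential and taken up to isotopy. A subsurface is either \emph{non--annular}, with complexity at least $1$, or is the annulus $R(x)$ around a curve $x$. For non--annular $Y$ we regard the vertices of $\C(Y)$ as curves of $S$. We write $Z\subseteq Y$ if $Z$ can be isotoped into $Y$; for $Z=R(x)$ we also require $x\in\C(Y)$.

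We use the projections of \cite{MM2}. For non--annular $Z$, put a curve $x$ in minimal position with $\partial Z$. If $x$ lies in $\C(Z)$, then $\pi_Z(x)=\{x\}$. Otherwise $\pi_Z(x)$ consists of the curves of $\C(Z)$ which occur as boundary components of a regular neighborhood of $\alpha\cup\partial Z$, for some arc $\alpha$ of $x\cap Z$. For an annulus $Z$, the vertices of $\C(Z)$ are the arcs crossing the compactified annular cover, up to isotopy fixing the endpoints, with edges for disjoint interiors. In this case $\pi_Z(x)$ is the set of lifts of $x$ which cross the cover.

We say that $x$ \emph{cuts} $Z$ if $\pi_Z(x)\neq\emptyset$, and that $x$ \emph{misses} $Z$ otherwise. A set of curves cuts $Z$ if one of its elements does. For sets of curves, let $\diam_Z(X)$ be the diameter of $\bigcup_{x\in X}\pi_Z(x)$ in $\C(Z)$, and let $d_Z(X,X')=\diam_Z(X\cup X')$. The triangle inequality holds whenever the middle set cuts $Z$. The following observations are standard.

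\begin{lemma}\label{fill}
Let $Y$ be non--annular.
\begin{enumerate}
\item Two curves of $Y$ which miss a subsurface $Z\subsetneq Y$ are at distance at most $2$ in $\C(Y)$.
\item Suppose $\x(Y)\geq2$ and $d_Y(x,y)=2$. The subsurface $S(x,y)$ filled by $x$ and $y$ has a boundary component in $\C(Y)$. Every such component is adjacent to $x$ and $y$, and misses each $Z\subseteq Y$ that is missed by both $x$ and $y$.
\end{enumerate}
\end{lemma}

\subsection{Uniform estimates}
Curve graphs are hyperbolic \cite{MM1}, and there is a universal $\delta\geq1$ such that geodesic triangles in all of them are $\delta$--slim \cite{AOU,BO4,CRS,HPW}. We fix a universal integer $M\geq\delta+1$ for which the next two statements hold. The first is due to Masur--Minsky \cite{MM2}, and its uniformity to Webb \cite{WEB1}.

\begin{theorem}[Bounded Geodesic Image Theorem]\label{BGIT}
If $Z\subsetneq Y$ and all vertices of a geodesic $\gamma$ in $\C(Y)$ cut $Z$, then $\diam_Z(\gamma)\leq M$.
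\end{theorem}

Let $T_x$ be the Dehn twist about $x$. In a subsurface $Y$ of complexity $1$, let $H_x$ be the Dehn twist about $x$ if $Y\cong S_{1,1}$, and the half twist if $Y\cong S_{0,4}$.

\begin{lemma}\label{facts}
\begin{enumerate}
\item If the curves of $X$ pairwise intersect at most twice, then $\diam_Z(X)\leq M$ for all $Z$.
\item If $Y$ is non--annular and $y\in\pi_Y(a)$ cuts $Z\subseteq Y$, then $a$ cuts $Z$ and $d_Z(a,y)\leq M$.
\item For each annulus $Z=R(x)$ there is an integer valued function $\tau$ on the curves cutting $Z$ such that $d_Z(y,y')$ and $|\tau(y)-\tau(y')|$ differ by at most $M$. For any two such curves, $d_Z(T_x^ey,y')\leq M$ for some $e\in\mathbb Z$.
\item Let $T$ be a multitwist about a multicurve missing $Z$. If $Z=R(x)$, let $e$ be the exponent of $T_x$ in $T$; otherwise let $e=0$. If $y$ cuts $Z$, then $d_Z(y,Ty)$ and $|e|$ differ by at most $M$.
\item If $\x(Y)=1$ and $x,y$ are adjacent in $\C(Y)$, then $e\mapsto H_x^ey$ is a bijection from $\mathbb Z$ onto the neighbors of $x$. Moreover $d_{R(x)}(y,H_x^ey)$ and $|e|/\e(Y)$ differ by at most $M$.
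\end{enumerate}
\end{lemma}

These are standard consequences of \cite[\S2]{MM2}, and we only indicate why the constants are universal. Statement (1) holds because $d_Z$ is bounded by a universal function of the intersection number. In (2), the curve $y$ comes from an arc $\alpha$ of $a\cap Y$, unless $y=a$. This arc meets $Z$ essentially, since otherwise $y$ would miss $Z$. As $y$ is disjoint from $\alpha$, the curves $a$ and $y$ determine disjoint essential arcs or curves in $Z$, or disjoint crossing lifts if $Z$ is an annulus. Statement (3) and the case $T=T_x^e$ of (4) are computations in the annular cover, and (5) concerns only two surfaces. In (4), if $Z$ is non--annular then $\pi_Z(Ty)=\pi_Z(y)$. If $Z=R(x)$, use (3) to replace $y$ by a curve which is close to it in $d_Z$ and disjoint from the other twisting curves.

\subsection{Markings}
Let $P$ be a pants decomposition of $S$. Form a graph on $P$ by joining two curves if they lie on a common pair of pants. For a nonempty connected subset $Q\subseteq P$, let $W_Q$ be the component containing $Q$ of the surface obtained by cutting $S$ along $P\setminus Q$. Then $\x(W_Q)=|Q|$ and $W_P=S$. For each $p\in P$ choose a neighbor $p^*$ of $p$ in $\C(W_{\{p\}})$, and put
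$$\mu_Q=\{p,p^*\mid p\in Q\},\qquad\mu=\mu_P.$$
A \emph{marking} will mean the image of $\mu$ under a mapping class.

The only subsurfaces of $W_Q$ missed by all of $Q$ are the annuli $R(p)$ with $p\in Q$. Hence $\mu_Q$ cuts every $Z\subseteq W_Q$. Only one curve of $\mu$ cuts $R(p)$, and every curve of $\mu$ meets every curve of $P$ at most twice. By Lemma \ref{facts}(1), after doubling $M$ once, we may assume that
$$\diam_Z(\nu)\leq M\quad\text{for every marking $\nu$ and every $Z$}.$$
We use this bound without further comment.

Let $\e_P=\min_{p\in P}\e(W_{\{p\}})$. We can choose $P$ with $\e_P=\e(S)$. This is automatic if $g=0$ or $S=S_{1,1}$. Otherwise, glue the $2g-2+n\geq2$ pairs of pants in a cycle, and then glue $2g-2$ of the free cuffs in pairs. No pair of pants is glued to itself, so every $W_{\{p\}}$ is a four--holed sphere.

\section{\textbf{Outline}}
We state the two halves of Theorem \ref{main} in the form in which we prove them. The first part of the following definition is from \cite{W1}.

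\begin{definition}
\begin{itemize}
\item A set $A\subseteq\C(S)$ satisfies $\P(l,k,Z)$ if it contains no $k$ curves which cut $Z$ and are pairwise more than $l$ apart in $d_Z$.
\item For non--annular $Y$, a set $B\subseteq\C(S)$ is \emph{$Y$--small} if $|B\cap\C(Y)|\leq1$ and $\diam_Z(B)\leq2M$ for all $Z\subseteq Y$.
\item Let $F_Y(l,k)$ be the least number such that every $A\subseteq\C(S)$ satisfying $\P(l,k,Z)$ for all $Z\subseteq Y$ is a union of at most $F_Y(l,k)$ sets which are $Y$--small.
\end{itemize}
\end{definition}

If such a set $A$ lies in $\C(Y)$, then $|A|\leq F_Y(l,k)$. In particular, $N_S(l,k)\leq F_S(l,k)$.

\begin{thmx}\label{A}
There is a universal $C_1$ such that, for all non--annular $Y\subseteq S$, $l\geq6M$ and $k\geq2$,
$$\log F_Y(l,k)\leq(l/2+C_1)^{\x(Y)}\log\big(\e(S)(k-1)(l+6M)\big).$$
\end{thmx}

As in \cite{W1}, we prove this by following geodesics outward from a center and bounding the number of choices at each step. There, $A$ is replaced by a set of first vertices of tight geodesics, and $l$ grows by $2M$ each time the complexity drops. Here we pass the original set $A$ down the induction. First vertices are counted only within a small piece of $A$, where they satisfy $\P(6M,2,Z)$. The errors then do not accumulate.

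\begin{thmx}\label{B}
There is a universal $C_2$ with the following property. Let $P$ be a pants decomposition, let $Q\subseteq P$ be connected, and let $r,t\geq C_2+1$. Then there are at least
$$\big(2\e_P(t-C_2)\big)^{(r-C_2)^{|Q|}}$$
curves $v\in\C(W_Q)$ such that $d_Z(\mu_Q,v)\leq r$ for all non--annular $Z\subseteq W_Q$ and $d_Z(\mu_Q,v)\leq t$ for all annuli $Z\subseteq W_Q$.
\end{thmx}

These curves are endpoints of geodesics of length about $r$, with the construction repeated in the complement of almost every vertex. At both ends of each geodesic we place a segment with universally bounded projections. These segments keep the errors at one level from reaching the next.

\begin{proof}[Theorems \ref{A} and \ref{B} imply Theorem \ref{main}]
Write $\e=\e(S)$ and let $l$ be large. Apply Theorem \ref{B} with $Q=P$, $\e_P=\e$, $r=l/2$ and $t=(k-1)(l-2M)/2$, and let $A$ be the resulting set of curves. For non--annular $Z$ we have $\diam_Z(A)\leq l$. For an annulus $Z$, the values of $\tau$ on $A$ differ by at most $2t+M\leq(k-1)(l-M)$. So $A$ contains no $k$ curves whose values pairwise differ by more than $l-M$. Thus $A$ satisfies $\P(l,k,Z)$ for every $Z$, and $|A|\leq N_S(l,k)$. Together with Theorem \ref{A}, this gives a universal $C'$ such that, for large $l$,
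$$(l/2-C')^{\x}\log\big(\e(k-1)(l-C')\big)\leq\log N_S(l,k)\leq(l/2+C')^{\x}\log\big(\e(k-1)(l+C')\big).$$
The ratio of each outer logarithm to $\log(\e(k-1)l)$ is within $2C'/l$ of $1$. We absorb this ratio into one of the $\x$ factors $l/2\pm C'$ by enlarging the constant. Finally, $N_S(l,k)$ is nondecreasing in $l$, so a further enlargement gives the upper bound in the remaining bounded range of $l\geq2$.
\end{proof}

\section{\textbf{The proof of Theorem \ref{A}}}
The factor $1/2$ comes from the following covering lemma, which is essentially due to Chepoi--Estellon \cite{CE}.

\begin{lemma}\label{cover}
If $E\subseteq\C(Y)$ contains no $k$ vertices pairwise more than $l$ apart, then $E$ is covered by $k-1$ balls of radius $m=l/2+2\delta+1$ centered at vertices.
\end{lemma}
\begin{proof}
Write $d=d_Y$. The set $E$ is bounded, and we may assume it is nonempty. Fix a vertex $o$ and take $y\in E$ farthest from $o$. If $d(o,y)\leq m$, one ball suffices. Otherwise let $x$ be the vertex of a geodesic $[o,y]$ with $d(x,y)=\lceil l/2\rceil$.

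Let $y'\in E$ satisfy $d(y,y')\leq l$. There is a point $w\in[y,y']\cup[o,y']$ with $d(x,w)\leq\delta$. If $w\in[y,y']$, then $d(w,y')\leq l-(l/2-\delta)$. If $w\in[o,y']$, then
$$d(w,y')=d(o,y')-d(o,w)\leq d(o,y)-d(o,x)+\delta\leq l/2+1+\delta.$$
In both cases $d(x,y')\leq m$. The points of $E$ outside the ball of radius $m$ about $x$ are therefore more than $l$ from $y$. No $k-1$ of them are pairwise more than $l$ apart, and we conclude by induction on $k$.
\end{proof}

Next we choose one step of a geodesic by the tightening procedure of \cite{MM2}; compare \cite[Lemma 5.1]{W1}.

\begin{lemma}\label{step}
For distinct $x,y\in\C(Y)$ there is a neighbor $s(x,y)$ of $x$, closer to $y$ than $x$ is, with the following property. If $Z\subseteq Y$ is missed by $x$ and cut by $s(x,y)$, then $y$ cuts $Z$ and $d_Z(s(x,y),y)\leq M$.
\end{lemma}
\begin{proof}
Take a geodesic $x=x_0,x_1,\dots,x_j=y$. If $\x(Y)\geq2$ and $j\geq2$, replace $x_1$ by a boundary component of $S(x_0,x_2)$ lying in $\C(Y)$. Put $s(x,y)=x_1$. If $Z$ is missed by $x_0$ and cut by $x_1$, then it is cut by all of $x_1,\dots,x_j$. For $\x(Y)\geq2$ this follows from Lemma \ref{fill}, and for $\x(Y)=1$ it holds because $Z=R(x)$. Now apply Theorem \ref{BGIT}.
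\end{proof}

We also put $s(x,x)=x$. For $x\in\C(Y)$, let $\mathcal Y(x)$ be the set of components of $Y$ cut along $x$ which are not pairs of pants. It has at most two elements, and their complexities add up to $\x(Y)-1$. A subsurface of $Y$ missed by $x$ is either $R(x)$ or is contained in an element of $\mathcal Y(x)$. Put
$$\lambda=\e(S)(k-1)(l+6M).$$

\begin{lemma}\label{rec}
If $\x(Y)=1$, then $F_Y(l,k)\leq\lambda^{m+2}$. If $\x(Y)\geq2$, then
$$F_Y(l,k)\leq\lambda^2\Delta^m\max_{y\in\C(Y)}\prod_{Y'\in\mathcal Y(y)}F_{Y'}(l,k),$$
where
$$\Delta=1+\max_{x\in\C(Y)}\sum_{Y'\in\mathcal Y(x)}F_{Y'}(l,k)\,F_{Y'}(6M,2).$$
\end{lemma}
\begin{proof}
If $\x(Y)=1$, put $\Delta=\lambda$; the product in the statement is then empty. Let $A$ satisfy $\P(l,k,Z)$ for all $Z\subseteq Y$. The curves of $A$ which miss $Y$ form a single $Y$--small set. We set them aside and assume that every $a\in A$ cuts $Y$. Choose $\bar a\in\pi_Y(a)$ for each $a\in A$.

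We claim that, for each $x\in\C(Y)$, the set $\{s(x,\bar a)\mid a\in A\}$ has at most $\Delta$ elements. Given the claim, we argue as follows. Since $d_Y(\bar a,\bar a')\leq d_Y(a,a')$, Lemma \ref{cover} covers the curves $\bar a$ by $k-1$ balls of radius $m$. Starting from the center of a ball containing $\bar a$ and iterating $x\mapsto s(x,\bar a)$, we arrive at $\bar a$ within $\lfloor m\rfloor$ steps. So $\bar a$ takes at most $(k-1)\Delta^m$ values.

Fix a value $y$ and consider $A_y=\{a\in A\mid\bar a=y\}$. A set of integers with no $k$ elements pairwise differing by more than $u$ has at most $(k-1)(u+1)$ elements. Hence the function $\tau$ of $R(y)$ takes at most $(k-1)(l+M+1)$ values on $A_y$. Its level sets, together with the set of curves missing $R(y)$, divide $A_y$ into at most $\lambda$ sets, each with $\diam_{R(y)}\leq M$. For each $Y'\in\mathcal Y(y)$, we can also divide $A_y$ into at most $F_{Y'}(l,k)$ sets which are $Y'$--small.

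Let $B$ be a piece of the common refinement, and let $Z\subseteq Y$. If $y$ misses $Z$, then $\diam_Z(B)\leq2M$ by construction. If $y$ cuts $Z$, the same bound follows from Lemma \ref{facts}(2). The only curve of $\C(Y)$ which can belong to $B$ is $y$. So $B$ is $Y$--small. Counting the pieces and using $k\leq\lambda$ gives the lemma.

\emph{Proof of the claim.} By Lemmas \ref{step} and \ref{facts}(2), if $Z\subseteq Y$ is missed by $x$ and cut by $s(x,\bar a)$, then $a$ cuts $Z$ and
\begin{equation}\label{near}
d_Z(s(x,\bar a),a)\leq2M.
\end{equation}

\underline{Suppose $\x(Y)=1$}: Fix a neighbor $w$ of $x$ and write each value $s(x,\bar a)\neq x$ as $H_x^ew$. If two exponents differ by more than $\e(S)(l+5M)$, then the corresponding curves of $A$ are more than $l$ apart in $d_{R(x)}$, by Lemma \ref{facts}(5) and (\ref{near}). So there are at most $1+(k-1)(\e(S)(l+5M)+1)\leq\lambda$ values.

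\underline{Suppose $\x(Y)\geq2$}: Each value other than $x$ lies in $\C(Y')$ for some $Y'\in\mathcal Y(x)$. Divide $A$ into at most $F_{Y'}(l,k)$ sets which are $Y'$--small. For one such set $B$, let
$$E=\{s(x,\bar a)\mid a\in B\}\cap\C(Y').$$
By (\ref{near}), $\diam_Z(E)\leq6M$ for all $Z\subseteq Y'$. Thus $E$ satisfies $\P(6M,2,Z)$ for these $Z$, and $|E|\leq F_{Y'}(6M,2)$. Summing over $B$ and $Y'$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We solve the recursion twice, each time by induction on $j=\x(Y)$. We use that $\kappa^{i}+\kappa^{i'}\leq\kappa^{i+i'}$ for $\kappa\geq2$ and $i,i'\geq1$.

First let $(l,k)=(6M,2)$. Denote the corresponding values of $m$ and $\lambda$ by $m_0$ and $\lambda_0$, and put $\kappa_0=3m_0+3$. We show that $\log_{\lambda_0}F_Y(6M,2)\leq\kappa_0^j$. The case $j=1$ is in Lemma \ref{rec}. For $j\geq2$, induction gives $\log_{\lambda_0}\Delta\leq2\kappa_0^{j-1}+1$, so
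$$\log_{\lambda_0}F_Y(6M,2)\leq2+m_0(2\kappa_0^{j-1}+1)+\kappa_0^{j-1}\leq\kappa_0^j.$$

Now let $l\geq6M$ and $k\geq2$, so that $\lambda\geq\lambda_0$. Put $\kappa=m+2\kappa_0+3$. We show that $\log_\lambda F_Y(l,k)\leq\kappa^j$. Again the case $j=1$ is known. For $j\geq2$ we have $\log_\lambda\Delta\leq\kappa^{j-1}+2\kappa_0^{j-1}$ and $m\kappa_0^{j-1}\leq\kappa_0\kappa^{j-1}$. Therefore
$$\log_\lambda F_Y(l,k)\leq2+m(\kappa^{j-1}+2\kappa_0^{j-1})+\kappa^{j-1}\leq(m+2\kappa_0+3)\kappa^{j-1}=\kappa^j.$$
Since $\kappa-l/2$ is universal, this proves the theorem.
\end{proof}

\section{\textbf{The proof of Theorem \ref{B}}}
Fix $P$. For connected $Q\subseteq P$, let $G_Q$ be the group generated by the Dehn twists about the curves in $\C(W_Q)\cup(P\setminus Q)$. It preserves $W_Q$ and fixes each curve of $P\setminus Q$. If $Q'\subseteq Q$ is connected, then $G_{Q'}\subseteq G_Q$.

We first recognize geodesics by their large projections. This use of Theorem \ref{BGIT} is well known; see \cite{AT,IJK} for similar arguments.

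\begin{lemma}\label{chain}
Let $v_0,\dots,v_{L+1}$ be a path in $\C(W)$. Suppose that for each $1\leq i\leq L$ there is a subsurface $W_i\subsetneq W$, missed by $v_i$ and by no other curve of $W$, such that $d_{W_i}(v_{i-1},v_{i+1})\geq5M$. Then the path is the unique geodesic between its endpoints. If $d_W(y,v_{L+1})\leq1$, then every geodesic from $v_0$ to $y$ begins with $v_0,\dots,v_{L-1}$.
\end{lemma}
\begin{proof}
We induct on $L$. For $1\leq i\leq L$, the paths $v_0,\dots,v_i$ and $v_i,\dots,v_{L+1}$ are geodesics, so all of their vertices other than $v_i$ cut $W_i$. Theorem \ref{BGIT} gives $d_{W_i}(v_0,v_{L+1})\geq3M$. By the same theorem, every geodesic from $v_0$ to $v_{L+1}$ passes through $v_i$, necessarily at time $i$. This proves the first statement. If $i\leq L-1$, then $y\neq v_i$ and $d_{W_i}(v_0,y)\geq2M$ by Lemma \ref{facts}(1). The second statement follows in the same way.
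\end{proof}

The next lemma supplies the segments with bounded projections. It is important that $K_0$ does not depend on $|Q|$.

\begin{lemma}\label{plain}
There is a universal $K_0$ such that, for every connected $Q$, some $f\in G_Q$ satisfies $d_{W_Q}(\mu_Q,f\mu_Q)\geq7M$ and $d_Z(\mu_Q,f\mu_Q)\leq K_0$ for all $Z\subseteq W_Q$.
\end{lemma}
\begin{proof}
Write $W=W_Q$, and for $f\in G_Q$ put $\|f\|=\sup_{Z\subseteq W}d_Z(\mu_Q,f\mu_Q)$. Then $\|fg\|\leq\|f\|+\|g\|$ and $\|f^{-1}\|=\|f\|$.

Let $V$ be a multicurve in $W$ with $d_Z(V,\mu_Q)\leq3M$ for all $Z\subseteq W$, and let $T_V$ be the product of the twists about its components. Then
\begin{equation}\label{twist}
\|T_V\|\leq6M.
\end{equation}
Indeed, if $V$ cuts $Z$, then $d_Z(\mu_Q,T_V\mu_Q)\leq d_Z(\mu_Q,V)+d_{T_V^{-1}Z}(V,\mu_Q)\leq6M$. If $V$ misses $Z$, then Lemma \ref{facts}(4) gives the bound $3M+1$.

\underline{Suppose $Q=\{p\}$}: Take a power of $T_pT_{p^*}^{-1}$, which acts loxodromically on the Farey graph. The pair $(W,\mu_Q)$ has only two possible topological types, so a universal exponent suffices. By (\ref{twist}), the norm is universally bounded.

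\underline{Suppose $|Q|\geq2$}: We first find $z\in\C(W)$ meeting every $p\in Q$ exactly twice. Each pair of pants of $W$ has one, two or three cuffs on $Q$. Choose in it, respectively, one essential arc, two parallel arcs joining these two cuffs, or three arcs joining the three pairs of cuffs. Each cuff on $Q$ then carries two endpoints. Join the endpoints by two disjoint strands across each $R(p)$, so that the resulting multicurve has as few components as possible. The two strands in $R(p)$ belong to the same component, since otherwise a half twist would merge two components. Any two arcs in a pair of pants meet a common cuff, and $Q$ is connected. So the multicurve is a single curve $z$, and it forms no bigon with $Q$.

By Lemma \ref{facts}(3) and (4), we may twist $z$ about $Q$ so that $d_{R(p)}(z,p^*)\leq2M$ for all $p\in Q$. Every other $Z\subseteq W$ is cut by a curve of $Q$, which meets $z$ twice. Hence $d_Z(z,\mu_Q)\leq3M$ for all $Z\subseteq W$, and (\ref{twist}) applies to both $T_z$ and $T_Q$.

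Put $f_0=T_Q^{4M}$. Then $d_{R(p)}(z,f_0z)\geq3M$ for all $p\in Q$. A curve of $W$ disjoint from $z$ and $f_0z$ would not belong to $Q$. It would then cut some $R(p)$, forcing $d_{R(p)}(z,f_0z)\leq2M$. Therefore $d_W(z,f_0z)\geq3$.

Define $f_{j+1}=f_jT_z^{4M}f_j^{-1}=T_{f_jz}^{4M}$ and $d_j=d_W(z,f_jz)$. If $d_j\geq3$, then $z$ and $f_{j+1}z$ are at least $3M$ apart in the annulus around $f_jz$. By Theorem \ref{BGIT}, a geodesic between them passes within distance $1$ of $f_jz$. Both endpoints are at distance $d_j$ from $f_jz$, so $d_{j+1}\geq2d_j-2\geq d_j+1$. Take $f=f_{13M}$. Then $d_W(\mu_Q,f\mu_Q)\geq13M-6M=7M$. As $f$ is a word of universally bounded length in $T_z$ and $T_Q$, its norm is universally bounded.
\end{proof}

We call the elements given by Lemma \ref{plain} \emph{plain}. Define the universal integers
$$K=3\lceil K_0\rceil+21M,\qquad K'=2K+22M,\qquad J=K'+3.$$
Fix $r,t\geq10K'$ and put
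$$L=\lfloor r\rfloor-2K'-2M-1,\qquad\theta=2\e_P(t-3K').$$
Note that $L>2J>7M$. An index $1\leq i\leq L$ is \emph{inner} if $J<i\leq L-J$, and \emph{outer} otherwise.

The bounds in Theorem \ref{B} are not preserved by a direct induction, because each level adds an error. We use the following stronger condition, which allows the two endpoints to move.

\begin{definition}
An element $f\in G_Q$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(a)] $d_{W_Q}(\mu_Q,f\mu_Q)\geq7M$.
\item[(b)] $d_Z(\mu_Q,f\mu_Q)\leq K$ whenever $Z\subseteq W_Q$ is missed by some curve of $Q\cup fQ$.
\item[(c)] Suppose $\nu,\nu'$ are markings with $d_Z(\nu,\mu_Q)\leq K'$ and $d_Z(\nu',f\mu_Q)\leq K'$ for all $Z\subseteq W_Q$. Then $d_Z(\nu,\nu')\leq r$ for all non--annular $Z\subseteq W_Q$, and $d_Z(\nu,\nu')\leq t$ for all annuli $Z\subseteq W_Q$.
\end{itemize}
\end{definition}

Plain elements are admissible, since $K_0\leq K$ and $K+2K'\leq\min\{r,t\}$.

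\begin{proposition}\label{family}
For every connected $Q\subseteq P$ there is a set $\A_Q\subseteq G_Q$ of at least $\theta^{(L-2J)^{|Q|}}$ admissible elements such that, for each $p\in Q$, the map $f\mapsto f(p)$ is injective on $\A_Q$.
\end{proposition}
\begin{proof}
We induct on $|Q|$. Write $W=W_Q$.

\underline{Base case, $Q=\{p\}$}: Let $\e=\e(W)$. Put $e_i=6\e M$ for outer $i$. For inner $i$, choose any integer $e_i$ with
$$6\e M\leq|e_i|\leq\e(t-2K'-5M).$$
There are at least $\theta$ choices for each of the $L-2J$ inner indices. Define $v_0=p^*$, $v_1=p$ and $v_{i+1}=H_{v_i}^{e_i}v_{i-1}$. By Lemma \ref{facts}(5), Lemma \ref{chain} applies with $W_i=R(v_i)$.

The group $G_Q$ acts on the Farey graph as $PSL_2(\mathbb Z)$ or as its level two congruence subgroup. In both cases every triangle has an edge in the orbit of the edge $\mu_Q$. Choose $f\in G_Q$ such that $f\mu_Q$ is an edge of a triangle containing $v_L$ and $v_{L+1}$. Then $L\leq d_W(\mu_Q,f\mu_Q)\leq L+1$. This gives (a), and also (c) for $Z=W$.

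Every $Z\subsetneq W$ is an annulus. If its core is not among $v_1,\dots,v_L$, then $d_Z(\mu_Q,f\mu_Q)\leq3M$ by Theorem \ref{BGIT} and Lemma \ref{facts}(1). If $Z=R(v_i)$, we apply Theorem \ref{BGIT} on both sides of $v_i$ and obtain
$$d_Z(\mu_Q,f\mu_Q)\leq|e_i|/\e+5M.$$
These bounds are at most $t-2K'$, which gives (c). They are at most $11M$ unless $Z=R(v_i)$ with $i$ inner. Neither $p$ nor $f(p)$ is such a vertex, so (b) holds. By Lemma \ref{chain}, the curve $f(p)$ determines $v_0,\dots,v_{L-1}$, and hence all the $e_i$. Let $\A_Q$ consist of one such $f$ for each choice of the $e_i$.

\underline{Inductive step, $|Q|\geq2$}: A finite connected graph with at least two vertices has two vertices whose individual removal leaves it connected. So there are distinct $u_0,u_1\in Q$ such that each $Q_i=Q\setminus\{u_i\}$ is connected. We read the indices of $u_i$ and $Q_i$ modulo $2$. Cutting $W$ along $u_i$ leaves $W_{Q_i}$ and possibly a pair of pants. Thus $u_i$ is the only curve of $W$ missing $W_{Q_i}$, and a subsurface of $W$ missed by $u_i$ is either $R(u_i)$ or is contained in $W_{Q_i}$.

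For outer $i$, let $g_i\in G_{Q_i}$ be a fixed plain element. For inner $i$, choose any $g_i\in\A_{Q_i}$. By Lemma \ref{facts}(3), after multiplying $g_i$ by a power of $T_{u_i}$ we have
$$d_{R(u_i)}(\mu_Q,g_i\mu_Q)\leq3M.$$
This does not change the action of $g_i$ on the curves of $W_{Q_i}$, so it preserves plainness, admissibility and injectivity. Put $f_0=1$, $f_i=g_1\cdots g_i$ and $f=f_L$. Define
$$\mu_i=f_i\mu_Q,\qquad v_i=f_iu_i,\qquad v_{L+1}=fu_{L+1},\qquad W_i=f_{i-1}W_{Q_i}.$$
Since $g_{i+1}$ fixes $u_{i+1}$, both $v_i$ and $v_{i+1}$ belong to $f_iQ\subseteq\mu_i$ for $0\leq i\leq L$. Also,
$$v_{i-1}\in f_{i-1}Q_i\quad\text{and}\quad v_{i+1}\in f_{i-1}g_iQ_i\qquad(1\leq i\leq L).$$
Condition (a) for $g_i$ gives $d_{W_i}(v_{i-1},v_{i+1})\geq5M$. By Lemma \ref{chain}, the path $v_0,\dots,v_{L+1}$ and all its subpaths are the unique geodesics between their endpoints. In particular,
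\begin{equation}\label{top}
L+1\leq d_W(\mu_0,\mu_L)\leq L+1+2M.
\end{equation}
This gives (a) for $f$, and also (c) for $Z=W$.

Now let $Z\subsetneq W$ and $0\leq i\leq j\leq L$. If $v_{i+1},\dots,v_j$ all cut $Z$, then $d_Z(\mu_i,\mu_j)\leq3M$ by Theorem \ref{BGIT}. At most three vertices of the geodesic miss $Z$, by Lemma \ref{fill}(1). So in general
\begin{equation}\label{sum}
d_Z(\mu_i,\mu_j)\leq12M+\sum_{\substack{i<h\leq j\\ v_h\text{ misses }Z}}d_Z(\mu_{h-1},\mu_h),
\end{equation}
and the sum has at most three terms. If $Z=R(v_h)$, the term with index $h$ is at most $3M$. Otherwise $Z\subseteq W_h$, and that term is at most $2M+d_{Z'}(\mu_{Q_h},g_h\mu_{Q_h})$, where $Z'=f_{h-1}^{-1}Z$. Consequently the term is
\begin{itemize}
\item[(i)] at most $K_0+3M$ if $h$ is outer or $Z=R(v_h)$;
\item[(ii)] at most $K+3M$ if $v_{h-1}$ or $v_{h+1}$ also misses $Z$, by (b) for $g_h$.
\end{itemize}
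From (\ref{sum}) and (i) we obtain
\begin{equation}\label{shallow}
d_Z(\mu_0,\mu_L)\leq K\quad\text{unless $Z\subseteq W_h$ for some inner $h$.}
\end{equation}

\emph{Proof of (b).} A curve of $Q\cup fQ$ is within distance $1$ of $v_0$ or $v_{L+1}$. It is therefore more than $2$ from $v_h$ for every inner $h$. By Lemma \ref{fill}(1), it cuts every $Z\subseteq W_h$. So (b) follows from (\ref{shallow}).

\emph{Proof of (c).} Let $\nu,\nu'$ be as in (c). For the subsurfaces covered by (\ref{shallow}), we have $d_Z(\nu,\nu')\leq K+2K'\leq\min\{r,t\}$. It remains to fix an inner index $h$ and treat the subsurfaces of $W_h$. We show that
\begin{equation}\label{transfer}
d_Z(\nu,\mu_{h-1})\leq K'\quad\text{and}\quad d_Z(\nu',\mu_h)\leq K'\qquad\text{for all }Z\subseteq W_h.
\end{equation}
Then (c) for $g_h$, applied to the markings $f_{h-1}^{-1}\nu$ and $f_{h-1}^{-1}\nu'$, gives the required bounds with no loss.

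Let $Z\subseteq W_h$. Choose $x\in\nu'$ cutting $W$, and $y\in\pi_W(x)$. We have $d_W(y,v_{L+1})\leq K'$ and $d_W(v_h,v_{L+1})>K'+3$. So every vertex of a geodesic from $y$ to $v_{L+1}$ is more than $2$ from $v_h$, and hence cuts $Z$. By Theorem \ref{BGIT} and Lemma \ref{facts}(2),
$$d_Z(\nu',\mu_L)\leq d_Z(\nu',x)+d_Z(x,y)+d_Z(y,v_{L+1})+d_Z(v_{L+1},\mu_L)\leq4M.$$
Next suppose that $j>h$ and that $v_j$ misses $Z$. Then $j\leq h+2$, and $v_{j-1}$ also misses $Z$. This is clear for $j=h+1$. For $j=h+2$, uniqueness of geodesics shows that $v_{h+1}$ is the only curve of $W$ disjoint from both $v_h$ and $v_{h+2}$, so $Z=R(v_{h+1})$. Hence (\ref{sum}) and (ii) give
$$d_Z(\mu_h,\mu_L)\leq12M+2(K+3M).$$
Adding the two estimates yields $d_Z(\nu',\mu_h)\leq2K+22M=K'$. The other half of (\ref{transfer}) follows from the same argument with $v_0$ in place of $v_{L+1}$ and the indices $j<h$.

\emph{Counting.} For $p\in Q$, the curve $f(p)$ is within distance $1$ of $v_{L+1}$. By Lemma \ref{chain}, it determines $v_0,\dots,v_{L-1}$. If $h$ is inner and $g_1,\dots,g_{h-1}$ are known, then $g_h(u_{h+1})=f_{h-1}^{-1}v_{h+1}$ is known. This determines $g_h$, by the inductive hypothesis. Thus different choices of the $L-2J$ inner elements give different curves $f(p)$. Let $\A_Q$ be the set of all the resulting $f$.
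\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $C_2=10K'$, so that $L-2J\geq r-C_2$ and $\theta\geq2\e_P(t-C_2)$. Fix $p\in Q$. The curves $f(p)$ with $f\in\A_Q$ are distinct, and they satisfy the required bounds by (c) with $\nu=\mu$ and $\nu'=f\mu$.
\end{proof}

\section{\textbf{Weak tight geodesics}}
We recall the definitions from \cite{W1}. Let $N_i(c)$ be the ball of radius $i$ about $c$ in $\C(S)$.

\begin{definition}
Let $a,b\in\C(S)$ with $d_S(a,b)\geq3$.
\begin{itemize}
\item Let $X_D(a,b)$ be the set of curves $v$ with the following property: for every $Z\subsetneq S$ cut by $v$, some $x\in\{a,b\}$ cuts $Z$ and satisfies $d_Z(x,v)\leq D$.
\item A geodesic from $a$ to $b$ is \emph{$D$--weakly tight} if its vertices lie in $X_D(a,b)$. Let $G^D(a,b)$ be the set of all vertices of such geodesics.
\item A \emph{slice} is a set $G^D(a,b)\cap N_\delta(c)$, where $c$ lies on a geodesic from $a$ to $b$. The number $\Sigma_S(D)$ is the largest size of a slice over all $a$, $b$ and $c$.
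\end{itemize}
\end{definition}

\begin{proof}[Proof of Theorem \ref{slice}]
Throughout, $D$ is larger than a suitable universal constant.

\underline{Upper bound}: By the pigeonhole principle, $X_D(a,b)$ satisfies $\P(2D,3,Z)$ for all $Z\subsetneq S$. The same reasoning shows that $X=X_M(a,b)\cap N_{\delta+1}(c)$ satisfies $\P(2M,3,Z)$ for all $Z\subseteq S$. Theorem \ref{main} gives $\log|X|\leq C_3^{\x}$ with $C_3$ universal.

Let $v$ belong to the slice. If $v$ is $a$ or $b$, then $v\in X$. Otherwise $v=v_i$ is an interior vertex of a geodesic from $a$ to $b$. Let $w\in\C(S)$ be a boundary component of $S(v_{i-1},v_{i+1})$. It is disjoint from $v$, so it lies in $N_{\delta+1}(c)$. Replace $v_i$ by $w$, and suppose $w$ cuts $Z\subsetneq S$. By Lemma \ref{fill}, the new geodesic cannot have vertices missing $Z$ on both sides of $w$. Theorem \ref{BGIT} now shows that $w\in X$.

Hence either $v\in X$, or $v\in\C(W)$ for a complementary component $W$ of $S(v_{i-1},v_{i+1})$. In the second case $\x(W)\leq\x-2$, because a pants decomposition of $W$ stays a multicurve when we add $v_{i-1}$ and a non--peripheral boundary curve of $W$. Moreover, $W$ is a complementary component of a multicurve contained in $X$. There are at most $(\x+1)(|X|+1)^\x$ such subsurfaces. By Theorem \ref{A}, each of them satisfies
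$$\log|X_D(a,b)\cap\C(W)|\leq\log F_W(2D,3)\leq(D+C_1)^{\x-2}\log(9D).$$
So $\log\Sigma_S(D)\leq C_4^\x+(D+C_1)^{\x-2}\log(9D)$ with $C_4\geq1$ universal. Since $\x\leq3(\x-2)$, the upper bound follows with $C=C_1+C_4^3$.

\underline{Lower bound}: Choose a curve $w$ which separates $S$ into a subsurface $U$ of complexity $1$ and a subsurface $W$ of complexity $\x-2$. For $U$ we can take a one--holed torus if $g\geq1$, and a disk with three holes if $g=0$. Choose $y\in\C(U)$ and a pants decomposition $P$ containing $y$ and $w$. The sets $Q=P\setminus\{y\}$ and $Q'=P\setminus\{y,w\}$ are connected, $W_{Q'}=W$, and $y$ is the only curve of $S$ missing $W_Q$.

Let $f\in G_Q$ be plain, and put $a=y^*$ and $b=f(w)$. We have $d_{W_Q}(w,b)\geq5M$, and $a$ cuts $W_Q$ and is disjoint from $w$. So $d_{W_Q}(a,b)\geq4M$, and every geodesic from $a$ to $b$ passes through $y$. It follows that $d_S(a,b)=3$, and that $a,v,y,b$ is a geodesic for every $v\in\C(W)$. Both $a$ and $b$ meet $y$ at most twice, and every subsurface is cut by $a$ or $b$. Hence $a,y,b\in X_M(a,b)$.

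Let $v$ be one of the curves given by Theorem \ref{B} for $Q'$, with $r=t=D-K_0$. Suppose $v$ cuts $Z\subsetneq S$. If $a$ cuts $Z$, then $d_Z(a,v)\leq M$. Otherwise $b$ cuts $Z$. If $y$ also cuts $Z$, then $d_Z(v,b)\leq2M$. In the remaining case $Z$ is missed by $a$ and $y$, which fill $U$. Then $Z\subseteq W$, and
$$d_Z(v,b)\leq d_Z(v,\mu_{Q'})+d_Z(\mu_Q,f\mu_Q)\leq(D-K_0)+K_0=D.$$
Thus $a,v,y,b$ is $D$--weakly tight, and $v$ belongs to the slice centered at $c=a$. The number of such curves $v$ is at least $D^{(D-K_0-C_2)^{\x-2}}$, which proves the lower bound.
\end{proof}

Our lower bounds require $l$ and $D$ to exceed a universal constant, and they leave the following open.

\begin{question}
What is the least $l$ for which $N_S(l,2)$ grows doubly exponentially with $\x(S)$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AOU} T.~Aougab, Uniform hyperbolicity of the graphs of curves, \emph{Geom. Topol.} 17 (2013).
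\bibitem{AT} T.~Aougab and S.~J.~Taylor, Small intersection numbers in the curve graph, \emph{Bull. Lond. Math. Soc.} 46 (2014).
\bibitem{BO2} B.~H.~Bowditch, Tight geodesics in the curve complex, \emph{Invent. Math.} 171 (2008).
\bibitem{BO4} B.~H.~Bowditch, Uniform hyperbolicity of the curve graphs, \emph{Pacific J. Math.} 269 (2014).
\bibitem{CE} V.~Chepoi and B.~Estellon, Packing and covering $\delta$--hyperbolic spaces by balls, in \emph{APPROX--RANDOM 2007}, Lecture Notes in Comput. Sci. 4627, Springer, 2007.
\bibitem{CRS} M.~Clay, K.~Rafi and S.~Schleimer, Uniform hyperbolicity of the curve graph via surgery sequences, \emph{Algebr. Geom. Topol.} 14 (2014).
\bibitem{HPW} S.~Hensel, P.~Przytycki and R.~C.~H.~Webb, 1--slim triangles and uniform hyperbolicity for arc graphs and curve graphs, \emph{J. Eur. Math. Soc.} 17 (2015).
\bibitem{IJK} A.~Ido, Y.~Jang and T.~Kobayashi, Heegaard splittings of distance exactly $n$, \emph{Algebr. Geom. Topol.} 14 (2014).
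\bibitem{MM1} H.~A.~Masur and Y.~N.~Minsky, Geometry of the complex of curves I: Hyperbolicity, \emph{Invent. Math.} 138 (1999).
\bibitem{MM2} H.~A.~Masur and Y.~N.~Minsky, Geometry of the complex of curves II: Hierarchical structure, \emph{Geom. Funct. Anal.} 10 (2000).
\bibitem{W1} Y.~Watanabe, Uniform local finiteness of the curve graph via subsurface projections, arXiv:1312.5040.
\bibitem{W2} Y.~Watanabe, Weak tight geodesics in the curve complex: examples and gaps, arXiv:1703.10289.
\bibitem{WEB1} R.~C.~H.~Webb, Uniform bounds for bounded geodesic image theorems, \emph{J. Reine Angew. Math.} 709 (2015).
\bibitem{WEB2} R.~C.~H.~Webb, Combinatorics of tight geodesics and stable lengths, \emph{Trans. Amer. Math. Soc.} 367 (2015).
\end{thebibliography}

\end{document}
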